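\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Hs}{\mathcal{H}^2}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title[A short proof of Oseen--Frank boundary regularity]
{A Short Proof of Boundary Regularity for Oseen--Frank Minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let \(n\) minimize the Oseen--Frank energy in a smooth bounded domain of
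\(\R^3\), with smooth Dirichlet data and any positive splay, twist, and bend
constants. Dai, Fu, Wang, and Wang recently showed that \(n\) is smooth near
the boundary. We give a short proof of their theorem. One explicit competitor
shows that the normal derivative of \(n\) is square integrable on the regular
part of the boundary. It follows that, under a single blow-up, \(n\) converges
to a constant along almost every normal line. The proof needs no compactness
theorem for minimizers, no stress measure, no Liouville theorem, and no
estimate for the singular set.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The minimization problem}

Fix a smooth bounded domain \(\Omega\subset\R^3\) and a smooth map
\(g:\partial\Omega\to\Sph^2\). In the model of Oseen~\cite{Oseen} and
Frank~\cite{Frank}, a nematic liquid crystal with strong anchoring \(g\) is
represented by an element of
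\[
\mathcal A_g:=\{v\in H^1(\Omega;\Sph^2):\ v=g\text{ on }\partial\Omega\},
\]
and its energy is
\[
\begin{aligned}
E_{\mathrm{OF}}(v):=\frac12\int_\Omega\Bigl\{&
k_1(\dv v)^2+k_2(v\cdot\curl v)^2+k_3|v\times\curl v|^2\\
&+(k_2+k_4)\bigl[\tr((\nabla v)^2)-(\dv v)^2\bigr]\Bigr\}\dd x,
\end{aligned}
\]
with \(k_1,k_2,k_3>0\) and \(k_4\in\R\). The term in square brackets is a null
Lagrangian, so its integral is constant on \(\mathcal A_g\)
\cite[Section~1]{HKL86}. Put \(\alpha:=\min\{k_1,k_2,k_3\}\). Because
\(|\nabla v|^2=\tr((\nabla v)^2)+|\curl v|^2\), the functional
\(E_{\mathrm{OF}}\) differs on \(\mathcal A_g\) by a constant from
\[
E(v):=\int_\Omega W(v,\nabla v)\dd x,
\]
where
\[
2W(v,\nabla v):=\alpha|\nabla v|^2+(k_1-\alpha)(\dv v)^2
+(k_2-\alpha)(v\cdot\curl v)^2+(k_3-\alpha)|v\times\curl v|^2 .
\]
We work with \(E\) from now on. The density \(W(z,P)\) is a quadratic form in
\(P\) whose coefficients are polynomials in \(z\), and
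\begin{equation}\label{eq:coercive}
\frac{\alpha}{2}|P|^2\le W(z,P)\le\Lambda|P|^2
\qquad(z\in\Sph^2,\ P\in\R^{3\times3})
\end{equation}
for some \(\Lambda=\Lambda(k_1,k_2,k_3)\).

\subsection{Earlier work and the main theorem}

For equal Frank constants the minimizers are harmonic maps, and their
smoothness near the boundary is a theorem of Schoen and
Uhlenbeck~\cite{SU83}. Its proof depends on a monotonicity formula, which is
not available for general constants. In the general case, Hardt, Kinderlehrer,
and Lin proved small-energy regularity in the interior and at the
boundary~\cite{HKL86}, and later a universal bound for the normalized
energy~\cite{HKL88}. These results allow a boundary singular set of zero
length. Whether that set is empty was asked by Lin and
Liu~\cite[Problem~(c)]{LinLiu} and settled by Dai, Fu, Wang, and
Wang~\cite[Theorem~1.1]{DFWW}.

\begin{theorem}[Boundary regularity]\label{thm:main}
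Assume that \(\Omega\subset\R^3\) is bounded and smooth, that
\(g\in C^\infty(\partial\Omega;\Sph^2)\), and that \(k_1,k_2,k_3>0\). If \(n\)
minimizes \(E_{\mathrm{OF}}\) in \(\mathcal A_g\), then for some \(\rho>0\),
\[
n\in C^\infty(\overline{\Omega_\rho};\Sph^2),
\qquad
\Omega_\rho:=\{x\in\Omega:\dist(x,\partial\Omega)<\rho\}.
\]
\end{theorem}

To our knowledge, the proof in~\cite{DFWW} is the only earlier one. It blows up
a boundary singularity to a minimizer in a half-space, using a boundary version
of Luckhaus interpolation~\cite{Luckhaus} to obtain strong compactness. From
the energy--momentum tensor of this minimizer it builds a non-negative measure
on the boundary plane, which a flux identity shows to be finite. A second
limit, a blow-down, then has zero Cauchy data on a boundary patch. Higher
integrability bounds the dimension of its singular set, so its regular set is
connected and analytic continuation makes it constant.

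We keep three ideas of~\cite{DFWW}: sliding the map away from the boundary is
an admissible variation, the square of the normal derivative has a
scale-invariant boundary integral in dimension three, and zero Cauchy data can
be exploited through analyticity. We use them on \(n\) itself, and this makes
all the constructions of the preceding paragraph unnecessary.

Besides textbook estimates, we quote two results. One is the small-energy
theorem of~\cite{HKL86}, stated as Theorem~\ref{thm:HKL}; the other is Morrey's
analyticity theorem~\cite{Morrey}. Both are also ingredients of~\cite{DFWW},
where the boundary case of the first is proved again. The simplification
claimed here concerns the passage from these classical results to
Theorem~\ref{thm:main}.

\subsection{Outline of the proof}

Let \(\Gamma\) be the part of \(\partial\Omega\) near which \(n\) is smooth,
and let \(\nu\) be the inner unit normal. The first step is the estimate
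\begin{equation}\label{eq:intro}
\int_\Gamma|\partial_\nu n|^2\dd\Hs<+\infty .
\end{equation}
To prove it, slide \(n\) inwards by a distance \(s\) and fill the gap with
\(g\). This costs at most \(Cs\) in energy and creates a corner at depth \(s\).
Cutting the corner above a compact set \(K\subset\Gamma\) saves a fixed
multiple of \(s\int_K|\partial_\nu n|^2\). By minimality, the saving cannot
exceed the cost.

Now rescale \(n\) at any boundary point \(a\). By \eqref{eq:intro}, the normal
derivatives of the rescaled maps tend to zero in \(L^2\) on the regular part of
the boundary. Almost every normal segment is surrounded by a thin cylinder of
small normalized energy, in which the rescaled maps converge in \(C^2\). The
limit solves an analytic elliptic system and has the Cauchy data of the
constant \(g(a)\) on the base, so it equals \(g(a)\). Thus the rescaled maps
tend to \(g(a)\) in \(L^2\). A Caccioppoli inequality turns this into smallness
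of the energy, and \(a\) is regular.

\section{Energy bounds and small-energy theory}

The material of this section is classical.

\subsection{Notation and the Euler system}

From here on, \(n\) is a fixed minimizer of \(E\) in \(\mathcal A_g\). Unless
we say otherwise, constants depend only on \(\Omega\), \(g\), and
\(k_1,k_2,k_3\). We write \(B_r(x)\) for balls in \(\R^3\) and \(D_r(p)\) for
disks in \(\R^2\), omitting the center when it is the origin, and we set
\[
\Theta(x,r):=\frac1r\int_{\Omega\cap B_r(x)}|\nabla n|^2 .
\]
A point \(x\in\overline\Omega\) is \emph{regular} if
\(n\in C^\infty(\overline\Omega\cap B_r(x))\) for some \(r>0\). The regular
points of \(\partial\Omega\) form a relatively open set \(\Gamma\).

Write \(2W(u,\nabla u)=A^{ik}(u)\partial_ku\cdot\partial_iu\), with summation
over repeated indices and \((A^{ik})^T=A^{ki}\), and let
\(\Pi_z:=I-z\otimes z\). Wherever \(n\) is smooth, it satisfies
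\[
\Pi_n\bigl[\partial_i(A^{ik}(n)\partial_kn)-W_z(n,\nabla n)\bigr]=0,
\qquad
n\cdot\partial_{ik}n=-\partial_in\cdot\partial_kn .
\]
These two identities show that \(n\) solves a system of the form
\begin{equation}\label{eq:euler}
M^{ik}(u)\,\partial_{ik}u=Q(u,\nabla u),
\qquad
M^{ik}(z):=\Pi_zA^{ik}(z)\Pi_z+\delta^{ik}z\otimes z,
\end{equation}
where \(Q(z,P)\) is a polynomial, homogeneous of degree two in \(P\). The
system is invariant under dilations of the domain. It is strongly elliptic: for
\(z\in\Sph^2\) and \(\xi,w\in\R^3\), \eqref{eq:coercive} gives
\begin{equation}\label{eq:elliptic}
\xi_i\xi_kM^{ik}(z)w\cdot w
=2W\bigl(z,(\Pi_zw)\otimes\xi\bigr)+|\xi|^2(z\cdot w)^2
\ge\min\{\alpha,1\}|\xi|^2|w|^2 .
\end{equation}

We shall use twice the following iteration lemma~\cite[Lemma~1.1]{GG}. Let
\(F\ge0\) be bounded on \([r,2r]\), and let \(0<\kappa<1\), \(m>0\), and
\(b_1,b_2\ge0\). If
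\[
F(s)\le\kappa F(t)+b_1(t-s)^{-m}+b_2\qquad(r\le s<t\le2r),
\]
then
\begin{equation}\label{eq:iteration}
F(r)\le C(\kappa,m)\,(b_1r^{-m}+b_2).
\end{equation}
To see this, iterate along the radii \(2r-\tau^ir\), \(i\ge0\), where
\(\kappa<\tau^m<1\).

\subsection{The boundary Caccioppoli inequality}

The next lemma rests on the averaged projection of Hardt, Kinderlehrer, and
Lin~\cite{HKL86,HKL88}; see also~\cite{HL87}.

\begin{lemma}[Caccioppoli inequality]\label{lem:cacc}
For \(a\in\partial\Omega\) and \(0<r\le1\),
\begin{equation}\label{eq:cacc}
\Theta(a,r)\le\frac{C}{r^3}\int_{\Omega\cap B_{2r}(a)}|n-g(a)|^2+Cr^2 .
\end{equation}
In particular, \(\Theta(a,r)\le C\).
\end{lemma}

\begin{proof}
Fix a Lipschitz extension \(G:\R^3\to\R^3\) of \(g\), and put
\(V_t:=\Omega\cap B_t(a)\). Given \(r\le s<t\le2r\), take a cutoff
\(0\le\eta\le1\) that equals \(1\) on \(B_s(a)\), vanishes outside \(B_t(a)\),
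and satisfies \(|\nabla\eta|\le(t-s)^{-1}\). The \(\R^3\)-valued map
\(v:=(1-\eta)n+\eta G\) has trace \(g\) and equals \(n\) outside \(V_t\).

For \(|b|<\frac12\) and \(z\ne b\), let \(\pi_b(z)\) be the point where the ray
from \(b\) through \(z\) meets \(\Sph^2\). Then \(\pi_b\) fixes \(\Sph^2\)
pointwise and \(|\nabla\pi_b(z)|\le C|z-b|^{-1}\). The integral of
\(|z-b|^{-2}\) over \(b\in B_{1/2}\) is bounded independently of \(z\). By
Fubini's theorem we may therefore choose \(b\) with \(v\ne b\) a.e.\ and
\[
\int_{V_t}\frac{|\nabla v|^2}{|v-b|^2}\le C\int_{V_t}|\nabla v|^2 .
\]
For \(\delta<\frac12\), the Lipschitz maps \(\min\{1,|z-b|/\delta\}\pi_b(z)\)
also fix \(\Sph^2\) and obey the same gradient bound. Composing them with \(v\)
and letting \(\delta\downarrow0\), we find that
\(\pi_b\circ v\in\mathcal A_g\), that \(\pi_b\circ v=n\) outside \(V_t\), and
that the energy of \(\pi_b\circ v\) in \(V_t\) is at most
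\(C\int_{V_t}|\nabla v|^2\).

Set \(F(t):=\int_{V_t}|\nabla n|^2\). Minimality and \eqref{eq:coercive} give
\[
F(s)\le C\int_{V_t}|\nabla v|^2
\le C_1\bigl(F(t)-F(s)\bigr)+\frac{C}{(t-s)^2}\int_{V_{2r}}|n-G|^2+Cr^3 .
\]
Add \(C_1F(s)\) to both sides and apply \eqref{eq:iteration} with
\(\kappa=C_1/(1+C_1)\). Since \(|G-g(a)|\le Cr\) on \(V_{2r}\), this yields
\eqref{eq:cacc}. The last assertion follows from \(|n-g(a)|\le2\).
\end{proof}

\subsection{Small-energy regularity}

We quote the small-energy theorem of Hardt, Kinderlehrer, and Lin. The interior
case is in~\cite[Section~2]{HKL86} and the boundary case is
in~\cite[Section~5]{HKL86}. The H\"older bound is their energy decay estimate,
expressed through Morrey's Dirichlet growth lemma.

\begin{theorem}[Small-energy regularity]\label{thm:HKL}
There are \(\varepsilon_0,r_0,\theta,\beta\in(0,1)\) and \(C<+\infty\) with the
following property. Let \(0<r\le r_0\), and suppose that either
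\(x\in\partial\Omega\) or \(B_r(x)\subset\Omega\). If
\(\Theta(x,r)\le\varepsilon_0\), then \(n\) is smooth on
\(\overline\Omega\cap B_{4\theta r}(x)\), and on this set
\[
|n(x_1)-n(x_2)|\le C\bigl(|x_1-x_2|/r\bigr)^\beta .
\]
\end{theorem}

Linear theory upgrades the H\"older bound to a bound on second derivatives.

\begin{lemma}[Uniform \(C^{2,\beta}\) bound]\label{lem:schauder}
In the situation of Theorem~\ref{thm:HKL}, with \(r_0\) decreased if necessary,
put
\[
\hat n(y):=n(x+\theta ry),
\qquad
U_s:=\{y\in B_s:x+\theta ry\in\Omega\}.
\]
Then \(\|\hat n\|_{C^{2,\beta}(U_1)}\le C\).
\end{lemma}

\begin{proof}
For \(1\le s\le2\), the set \(U_s\) is a ball or a small smooth perturbation of
a half-ball, and \(F(s):=\|\hat n\|_{C^{2,\beta}(U_s)}\) is finite. Since
\(\|\hat n\|_{C^{\beta}(U_3)}\le C\), interpolation gives
\[
\|Q(\hat n,\nabla\hat n)\|_{C^\beta(U_t)}
\le C\|\nabla\hat n\|_{C^0(U_t)}\|\nabla\hat n\|_{C^\beta(U_t)}
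\le CF(t)^{\frac{1-\beta}2}F(t)^{\frac12}.
\]
View \eqref{eq:euler} as a linear strongly elliptic system for \(\hat n\). Its
coefficients are bounded in \(C^\beta\) and its Dirichlet data in
\(C^{2,\beta}\). The local Schauder estimate~\cite{ADN} and Young's inequality
give, for \(1\le s<t\le2\) and a fixed exponent \(m\),
\[
F(s)\le C(t-s)^{-m}\bigl(1+F(t)^{1-\frac\beta2}\bigr)
\le\tfrac12F(t)+C(t-s)^{-2m/\beta}.
\]
Now apply \eqref{eq:iteration}.
\end{proof}

\section{Square integrability of the normal derivative}

For solutions smooth up to the whole boundary, the following estimate comes
from an identity of Rellich type~\cite{Rellich}. Here nothing is known about
\(n\) near \(\partial\Omega\setminus\Gamma\), and we use minimality instead.
The competitor combines the inward motion of~\cite{DFWW} with the corner
cutting familiar from the Weierstrass--Erdmann conditions.

\begin{proposition}[Normal derivative estimate]\label{prop:rellich}
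We have
\[
\int_\Gamma|\partial_\nu n|^2\dd\Hs\le C\bigl(1+E(n)\bigr).
\]
\end{proposition}

\begin{proof}
Let \(d:=\dist(\cdot,\partial\Omega)\). Choose \(t_0>0\) such that
\((p,t)\mapsto p+t\nu(p)\) is a diffeomorphism from
\(\partial\Omega\times[0,t_0]\) onto
\(\{x\in\overline\Omega:d(x)\le t_0\}\). We use \((p,t)\) as coordinates on
this collar. Throughout, \(s>0\) is small.

\medskip
\noindent\emph{Step 1: sliding inwards.}
Take a smooth function \(\chi\) on \([0,+\infty)\) with support in \([0,t_0)\)
and with \(\chi=1\) on \([0,t_0/2]\). The map
\[
\Phi_s(x):=x-s\chi(d(x))\nabla d(x)
\]
is a diffeomorphism from \(\{x\in\Omega:d(x)\ge s\}\) onto \(\overline\Omega\),
and \(|\nabla\Phi_s-I|\le Cs\). Define
\[
n_s:=n\circ\Phi_s\quad\text{on }\{d>s\},
\qquad
n_s(p,t):=g(p)\quad\text{for }0\le t\le s .
\]
The two traces on \(\{d=s\}\) agree, so \(n_s\in\mathcal A_g\). By a change of
variables and \eqref{eq:coercive}, the energy of \(n_s\) in \(\{d>s\}\) is at
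most \((1+Cs)E(n)\). Its energy in the remaining layer is at most \(Cs\). Hence
\begin{equation}\label{eq:cost}
E(n_s)\le E(n)+Cs\bigl(1+E(n)\bigr).
\end{equation}

\medskip
\noindent\emph{Step 2: cutting the corner.}
In the layer \(0\le t\le2s\) we have \(n_s(p,t)=n(p,(t-s)_+)\). Let
\(\phi\in C_c^\infty(\Gamma)\) satisfy \(0\le\phi\le1\), and let \(K\) be its
support. Set
\[
\psi(p,t):=\bigl(1-\phi(p)\bigr)(t-s)_++\phi(p)\,\frac t2 .
\]
Define \(v_s(p,t):=n(p,\psi(p,t))\) for \(0\le t\le2s\), and \(v_s:=n_s\)
elsewhere. The function \(\psi\) agrees with \((t-s)_+\) when \(t=0\), when
\(t=2s\), and when \(p\notin K\). Moreover, \(n\) is smooth near
\(K\times[0,2s]\). Thus \(v_s\in\mathcal A_g\), and \(v_s=n_s\) outside
\(L:=K\times(0,2s)\).

In what follows, the constants in \(O(\cdot)\) may depend on \(n\) and
\(\phi\). On \(L\), both \(\psi\) and \(\nabla_p\psi\) are \(O(s)\), and
\(0\le\partial_t\psi\le1\). Therefore
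\[
v_s=g(p)+O(s),
\qquad
\nabla v_s=\nabla_{\tan}g(p)
+\partial_t\psi\;\partial_\nu n(p)\otimes\nu(p)+O(s).
\]
As \(W\) is quadratic in the gradient,
\[
W(v_s,\nabla v_s)
=c_0(p)+c_1(p)\,\partial_t\psi+c_2(p)\,(\partial_t\psi)^2+O(s),
\qquad
c_2:=W(g,\partial_\nu n\otimes\nu),
\]
where \(c_0,c_1,c_2\) are continuous on \(K\) and do not depend on \(\psi\).
The derivative \(\partial_t\psi\) equals \(\phi/2\) for \(0<t<s\) and
\(1-\phi/2\) for \(s<t<2s\), so
\[
\int_0^{2s}\partial_t\psi\dd t=s,
\qquad
\int_0^{2s}(\partial_t\psi)^2\dd t=s\Bigl(1-\phi+\frac{\phi^2}2\Bigr).
\]
The same formulas, with \(\phi\) replaced by \(0\), hold for \(n_s\) on \(L\).
The volume element is \((1+O(s))\dd t\dd\Hs(p)\). On subtracting, the terms
with \(c_0\) and \(c_1\) cancel, and
\begin{equation}\label{eq:gain}
E(v_s)-E(n_s)=-s\int_K\Bigl(\phi-\frac{\phi^2}2\Bigr)c_2\dd\Hs+O(s^2).
\end{equation}

\medskip
\noindent\emph{Step 3: comparison.}
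Combine \(E(n)\le E(v_s)\) with \eqref{eq:cost} and \eqref{eq:gain}, divide by
\(s\), and let \(s\downarrow0\). Since \(\phi-\phi^2/2\ge\phi/2\) and
\(c_2\ge\frac\alpha2|\partial_\nu n|^2\), we obtain
\[
\frac\alpha4\int_\Gamma\phi\,|\partial_\nu n|^2\dd\Hs\le C\bigl(1+E(n)\bigr).
\]
The constant is the one in \eqref{eq:cost} and does not depend on \(\phi\).
Letting \(\phi\) increase to \(1\) on \(\Gamma\) finishes the proof.
\end{proof}

\section{Small-scale rigidity and proof of the main theorem}

\subsection{Cauchy uniqueness in a cylinder}

Morrey's theorem~\cite{Morrey} states that a \(C^{2,\beta}\) solution of a real
analytic second-order system is real analytic, provided the linearization along
the solution is elliptic. As in~\cite{DFWW}, we apply it after extending the
solution by a constant.

\begin{lemma}[Cauchy uniqueness]\label{lem:cauchy}
Let \(D\subset\R^2\) be a disk and let \(q\in\Sph^2\). If
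\(u\in C^{2,\beta}(\overline D\times[0,1];\Sph^2)\) solves \eqref{eq:euler},
and if \(u=q\) and \(\partial_3u=0\) on \(D\times\{0\}\), then \(u\equiv q\).
\end{lemma}

\begin{proof}
On the base we have \(\nabla u=0\), and hence \(\partial_{ik}u=0\) unless
\(i=k=3\). There the system reduces to \(M^{33}(q)\partial_{33}u=0\), so
\(\partial_{33}u=0\) by \eqref{eq:elliptic}. Consequently, extending \(u\) by
\(q\) gives a \(C^{2,\beta}\) solution of \eqref{eq:euler} in
\(D\times(-1,1)\). This solution is analytic and equals \(q\) on the lower
half, so it equals \(q\) everywhere.
\end{proof}

\subsection{Blow-up along normal segments}

Passing to a smooth limit away from the places where energy concentrates is a
standard device for harmonic maps~\cite{Schoen}. We apply it after projecting
the energy onto the boundary plane, so that whole normal segments are treated
at once.

\begin{proposition}[Vanishing of the boundary density]\label{prop:density}
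For every \(a\in\partial\Omega\),
\[
\liminf_{r\downarrow0}\Theta(a,r)=0 .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: rescaling.}
The energy is unchanged by translations and by rotating the domain and the
target together. We may thus assume that \(a=0\) and \(\nu(0)=e_3\). Put
\(q:=g(0)\). Parametrize \(\partial\Omega\) near \(0\) as a graph
\(\gamma(y')=(y',h(y'))\), and let
\[
\Psi(y):=\gamma(y')+y_3\,\nu(\gamma(y')),\qquad y=(y',y_3).
\]
Then \(\Psi(0)=0\), \(\nabla\Psi(0)=I\), and near \(0\) the map \(\Psi\) takes
\(\{y_3>0\}\) onto \(\Omega\). Choose \(r_j\downarrow0\) and set
\[
\Psi_j(y):=r_j^{-1}\Psi(r_jy),
\qquad
u_j(y):=n(r_j\Psi_j(y)).
\]
The maps \(\Psi_j\) converge to the identity in \(C^\infty_{\mathrm{loc}}\). By
Lemma~\ref{lem:cacc}, for large \(j\),
\begin{equation}\label{eq:bounded}
\int_{D_2\times(0,2)}|\nabla u_j|^2\le C\,\Theta(0,4r_j)\le C .
\end{equation}
On the set \(\Gamma_j:=\{y'\in D_2:\gamma(r_jy')\in\Gamma\}\) we have
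\(\partial_3u_j(y',0)=r_j\,\partial_\nu n(\gamma(r_jy'))\). Hence
Proposition~\ref{prop:rellich} and the absolute continuity of the integral give
\begin{equation}\label{eq:neumann}
\int_{\Gamma_j}|\partial_3u_j(y',0)|^2\dd y'
\le\int_{\Gamma\cap B_{4r_j}}|\partial_\nu n|^2\dd\Hs\longrightarrow0 .
\end{equation}

\medskip
\noindent\emph{Step 2: almost every normal segment has small energy.}
Define measures on \(\R^2\) by
\[
\sigma_j(S):=\int_{(S\cap D_2)\times(0,2)}|\nabla u_j|^2 .
\]
By \eqref{eq:bounded}, after passing to a subsequence they converge weakly to a
finite measure \(\sigma\). By the differentiation theorem for measures, for
Lebesgue-almost every \(p\in D_1\) there is \(C_p<+\infty\) such that
\[
\sigma\bigl(\overline{D_\delta(p)}\bigr)\le C_p\delta^2
\qquad\text{for all }\delta>0 .
\]
Fix such a point \(p\).

Let \(t\in[0,1]\), and let \(0<\delta<\frac14\), with \(\delta<t\) if \(t>0\).
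Put \(x_j:=r_j\Psi_j(p,t)\). For large \(j\), the ball \(B_{\delta r_j}(x_j)\)
is centered on \(\partial\Omega\) if \(t=0\) and is contained in \(\Omega\) if
\(t>0\). In both cases its intersection with \(\Omega\) lies in
\(r_j\Psi_j(D_{2\delta}(p)\times(0,2))\). Therefore
\[
\limsup_{j\to+\infty}\Theta(x_j,\delta r_j)
\le\frac C\delta\,\sigma\bigl(\overline{D_{2\delta}(p)}\bigr)
\le CC_p\,\delta .
\]
Fix \(\delta\) so small that the right-hand side is less than
\(\varepsilon_0\). By Theorem~\ref{thm:HKL} and Lemma~\ref{lem:schauder}, for
large \(j\) the maps \(u_j\) are smooth and uniformly bounded in
\(C^{2,\beta}\) on \(B_{\theta\delta/2}((p,t))\cap\{y_3\ge0\}\).

Finitely many of these sets cover the segment \(\{p\}\times[0,1]\). So there is
a disk \(D\subset D_1\) centered at \(p\) such that, for large \(j\),
\begin{equation}\label{eq:cylinder}
D\subset\Gamma_j
\qquad\text{and}\qquad
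\|u_j\|_{C^{2,\beta}(\overline D\times[0,1])}\le C',
\end{equation}
with \(C'\) independent of \(j\).

\medskip
\noindent\emph{Step 3: the limit in each cylinder is constant.}
By \eqref{eq:cylinder}, the sequence \((u_j)\) is precompact in
\(C^2(\overline D\times[0,1])\), and any limit point \(u\) belongs to
\(C^{2,\beta}(\overline D\times[0,1];\Sph^2)\). The maps
\(u_j\circ\Psi_j^{-1}=n(r_j\,\cdot)\) solve \eqref{eq:euler} on
\(\Psi_j(D\times(0,1))\), and \(\Psi_j\) tends to the identity in \(C^2\).
Hence \(u\) solves \eqref{eq:euler}. On \(D\times\{0\}\) we have \(u=q\),
because \(u_j(y',0)=g(\gamma(r_jy'))\), and \(\partial_3u=0\), by
\eqref{eq:neumann}. Lemma~\ref{lem:cauchy} gives \(u\equiv q\). As this holds
for every limit point, \(u_j\to q\) uniformly on \(D\times(0,1)\).

\medskip
\noindent\emph{Step 4: return to the energy.}
Countably many of the disks \(D\) cover almost all of \(D_1\). Thus
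\(u_j\to q\) almost everywhere in \(D_1\times(0,1)\), and also in \(L^2\),
since \(|u_j|=1\). For large \(j\), the set \(\Omega\cap B_{r_j/2}\) lies in
\(r_j\Psi_j(D_1\times(0,1))\). Lemma~\ref{lem:cacc} now yields
\[
\Theta\Bigl(0,\frac{r_j}4\Bigr)
\le C\int_{D_1\times(0,1)}|u_j-q|^2+Cr_j^2\longrightarrow0 .
\qedhere
\]
\end{proof}

\begin{remark}[Where the dimension is used]
In a domain of dimension \(m\), the right-hand side of \eqref{eq:neumann} would
carry the factor \(r_j^{3-m}\). For \(m=3\) the factor is absent, and
integrability of \(|\partial_\nu n|^2\) is enough. This is the critical scaling
observed in~\cite{DFWW}. Because Proposition~\ref{prop:rellich} supplies the
integrability before any limit is taken, no blow-down is needed.
\end{remark}

\subsection{Smoothness in a collar}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let \(a\in\partial\Omega\). By Proposition~\ref{prop:density}, there is
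\(r\le r_0\) with \(\Theta(a,r)\le\varepsilon_0\), so \(a\) is regular by
Theorem~\ref{thm:HKL}. The set of regular points is therefore a relatively open
subset of \(\overline\Omega\) that contains the compact set
\(\partial\Omega\). It contains \(\overline{\Omega_\rho}\) for some
\(\rho>0\), and \(n\in C^\infty(\overline{\Omega_\rho};\Sph^2)\).
\end{proof}

\end{document}
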